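\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}_\delta}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Minimizers of linear configurations and their groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the groups on which exact minimizers for densities of linear configurations of complexity $1$ are forced to live. A connected compact abelian group carries the unique minimizer of such a configuration if and only if its dual group is computable. For each nontrivial group of this kind, these minimizers are dense among all limit objects of the given mean. We also construct a configuration none of whose minimizers lives on a group with computable dual. This answers, for general configurations, a question of Szegedy.
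\end{abstract}

\section{Introduction}

A basic extremal problem in additive combinatorics is to minimize the number of copies of a linear configuration in a set of given density. A {\it linear configuration} is a finite system $\cL=\{L_1,\dots,L_k\}$ of linear forms in $n$ variables with integer coefficients. Its density in bounded measurable functions $f_1,\dots,f_k$ on a compact abelian group $A$ is
$$t(\cL,f_1,\dots,f_k):=\E_{x\in A^n}\prod_{i=1}^kf_i(L_i(x)),$$
and we write $t(\cL,f)$ if every $f_i$ equals $f$. Let $\rho(\delta,\cL)$ be the limit, as $p\to\infty$ through the primes, of the minimum of $t(\cL,1_S)$ over $S\subseteq\Z_p$ with $|S|\geq\delta p$. Croot \cite{C1} proved that the limit exists for $3$-term progressions, and Candela and Sisask \cite{CS} extended this to all configurations of finite complexity.

We say that $\cL$ has {\it complexity $1$} if there are $C,c>0$ such that
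\begin{equation}\label{compl}
|t(\cL,f_1,\dots,f_k)|\leq C\min_i\|\hat f_i\|_\infty^c
\end{equation}
whenever $|f_i|\leq1$ and $A$ is connected or has large prime order. This is true complexity at most $1$ in the sense of Gowers and Wolf \cite{GW}, with a polynomial bound. (Manners \cite{Man} showed that the bounds in true complexity can always be taken polynomial. We simply make this part of the definition.) We call $\cL$ {\it translation invariant} if all its forms take the value $1$ at some common integer point.

Szegedy's limit theory \cite{Sz} turns $\rho(\delta,\cL)$ into an exact minimum. All compact groups in this paper are abelian and second countable. Let $\X$ be the class of measurable functions $f:A\to[0,1]$ with $\E f=\delta$, where $A$ is connected, or equivalently $\hat A$ is torsion-free.

\medskip

\noindent{\bf Theorem} (Szegedy \cite[Theorem 1]{Sz}). {\it If $\cL$ has complexity $1$ then $\rho(\delta,\cL)=\min_{f\in\X}t(\cL,f)$.}

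\medskip

The functions attaining this minimum are the {\it minimizers} of $\cL$ at density $\delta$. Szegedy asked for their explicit form, or at least for the group on which they are defined. Little seems to be known. For many configurations the constant function is a minimizer. For $3$-term progressions, Green and Sisask \cite{GS} found the optimal sets when $\delta$ is close to $1$, and Croot \cite{C2} showed that optimal functions on $\Z_p$ are close to indicator functions. Functions on the circle always come arbitrarily close to the minimum, so one might hope that the circle, or at least a torus, is enough to attain it.

To state our results, let $\Gamma(f)$ be the subgroup of $\hat A$ generated by the support of $\hat f$. Its dual is the smallest quotient of $A$ through which $f$ factors, and we say that $f$ {\it lives} on this quotient. As in \cite{Sz}, $f$ and $f'$ are {\it isomorphic} if some isomorphism $\Gamma(f)\to\Gamma(f')$ carries $\hat f$ to $\hat{f'}$. A minimizer is {\it unique} if every minimizer is isomorphic to one of its translates. A countable abelian group is {\it computable} if it has a sequence of generators for which an algorithm decides whether a given integer combination is zero.

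\begin{theorem}\label{main}
Let $0<\delta<1$ be rational and let $A$ be a connected compact abelian group. The following are equivalent.
\begin{enumerate}
\item[(i)] Some configuration of complexity $1$ has a unique minimizer at density $\delta$, and this minimizer lives on $A$.
\item[(ii)] The same holds for a translation invariant configuration of complexity $1$.
\item[(iii)] The dual group $\hat A$ is computable.
\end{enumerate}
\end{theorem}

If $f$ is a unique minimizer, then the minimum is attained on a connected group $B$ exactly when $\Gamma(f)$ embeds in $\hat B$. The free abelian groups and the group $\Q$ therefore give the following.

\begin{corollary}
Let $0<\delta<1$ be rational. For every $n\in\{1,2,\dots,\infty\}$ there is a translation invariant $\cL$ of complexity $1$ such that $\rho(\delta,\cL)$ is attained on a connected group $B$ if and only if $\dim B\geq n$. There is also one for which it is attained on no torus, of finite or infinite dimension.
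\end{corollary}

The shape of a minimizer can be prescribed independently of its group. Recall the metric $d$ of \cite{Sz}. The distance $d(f,f')$ is the infimum of those $\epsilon$ for which there is a bijection between sets containing $\{|\hat f|>\epsilon\}$ and $\{|\hat{f'}|>\epsilon\}$ that changes Fourier coefficients by at most $\epsilon$ and preserves, in both directions, all additive relations with at most $\lceil1/\epsilon\rceil$ terms.

\begin{theorem}\label{dense}
Let $0<\delta<1$ and let $A$ be a nontrivial connected compact abelian group with computable dual. For every $g\in\X$ and $\epsilon>0$ there is a translation invariant configuration of complexity $1$ with a unique minimizer $f$ at density $\delta$, such that $f$ lives on $A$ and $d(f,g)<\epsilon$.
\end{theorem}

Without uniqueness it can be impossible to write down any minimizer, or even its group.

\begin{theorem}\label{noncomp}
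For every $0<\delta<1$ there is a translation invariant configuration of complexity $1$ such that $\Gamma(f)$ is not computable for any minimizer $f$ at density $\delta$.
\end{theorem}

The closest earlier results concern graph limits. Lov\'asz and Szegedy \cite{LSz} studied finitely forcible graphons. Glebov, Klimo\v sov\'a and Kr\'al' \cite{GKK} found an infinite dimensional one, and Cooper, Kr\'al' and Martins \cite{CKM} showed that they are universal. From this line of work we take the plan of determining a limit object by finitely many densities. The idea of writing Diophantine equations into densities is due to Hatami and Norine \cite{HN}, and Y.~Li \cite{Li} adapted it to subsets of abelian groups. Universality phenomena for hypergraph Tur\'an problems were recently found by H.~Li and Liu \cite{LL}. Choosing the phases of Fourier coefficients so that a configuration gets a negative contribution is a standard method in the study of common equations \cite{FPZ,DLZ}.

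Forcing arguments rely on signed combinations of densities, whereas we have only one configuration to minimize. Disjoint unions give us positive combinations of logarithms of densities and nothing more. Our main tool, proposition \ref{forcing}, shows that such combinations can nevertheless impose exact equations. It uses the constraint $0\leq f\leq1$ to single out one frequency, whose phase then supplies the missing signs. In sections \ref{write} and \ref{read} we store a group in a Fourier transform and recover it from finitely many equations. The necessity of computability is proved in section \ref{converse}.

Our configurations are very large. We do not determine the group of the minimizers for $3$-term progressions.

\section{Linear configurations on the Fourier side}

We fix $0<\delta<1$ and write $\N=\{1,2,\dots\}$, $\T=\mathbb{R}/\Z$ and $e(x)=e^{2\pi\ii x}$. A function $v:\Gamma\to\mathbb{C}$ is {\it admissible} if $v=\hat f/\delta$ for some $f\in\X$ defined on the dual of $\Gamma$. We always assume $\Gamma\neq0$, which loses nothing. An admissible $v$ satisfies
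\begin{equation}\label{basic}
v(0)=1,\quad v(-x)=\overline{v(x)},\quad\sum_x|v(x)|^2\leq\frac1\delta,\quad|v(x)|\leq\beta:=\frac{\sin\pi\delta}{\pi\delta}<1\ \ (x\neq0).
\end{equation}
The last bound holds because a nontrivial character of a connected group is uniformly distributed on the circle, where an arc is extremal.

\begin{definition}
A {\bf pattern} $M$ consists of variables $r_1,\dots,r_n$, a finite (possibly empty) system of homogeneous linear equations in them, and a list of linear forms $\ell_1,\dots,\ell_k$, all with integer coefficients. We require that for each $j$ at least three of the $\ell_i$ are equal to $\pm r_j$, and that $\sum_i\ell_i$ vanishes on every integer solution of the system. For admissible $v$ we put
$$\tau(M,v):=\sum_{r}\prod_{i=1}^kv(\ell_i(r)),$$
where $r$ runs through the solutions of the system in $\Gamma^n$.
\end{definition}

Here and below $|v(x)|^2$ is read as $v(x)v(-x)$. Joining two patterns on disjoint sets of variables multiplies their values.

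\begin{lemma}\label{dual}
For every pattern $M$ with $k$ forms there is a translation invariant configuration $\cL$ of complexity $1$ such that $t(\cL,f)=\delta^k\tau(M,\hat f/\delta)$ for all $f\in\X$. Moreover, $\tau(M,v)$ lies between two positive constants that do not depend on $v$.
\end{lemma}

\begin{proof}
The integer solutions form a direct summand of $\Z^n$, of rank $m$ say. A basis of it parametrizes the solutions in any torsion-free group $\Gamma$ by $\Gamma^m$. In these coordinates $\ell_i$ becomes a vector $a_i\in\Z^m$, and the vectors corresponding to $r_1,\dots,r_n$ generate $\Z^m$. So after deleting any one $a_i$, the remaining list still contains two disjoint sublists generating $\Z^m$.

In particular the map $\Z^k\to\Z^m$ given by the $a_i$ is onto, and so it splits. A basis of its kernel gives forms $L_1,\dots,L_k$ which, for every abelian group $A$, parametrize the solutions $y\in A^k$ of $\sum_ia_iy_i=0$. This is $\cL$. It is translation invariant because $\sum_ia_i=0$. For trigonometric polynomials on any compact abelian group, orthogonality gives
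$$t(\cL,f_1,\dots,f_k)=\sum_{u\in\hat A^m}\prod_i\hat f_i(a_i\cdot u).$$
By Cauchy--Schwarz, applied to the two sublists, the sum of the absolute values of the terms is at most $\|\hat f_i\|_\infty\prod_{j\neq i}\|f_j\|_2$ for each $i$. Each $L_i$ maps onto $A$, because $a_i$ is an integer combination of the other vectors. Thus both sides are continuous under bounded $L^2$ convergence. The formula extends to all bounded functions, and (\ref{compl}) follows.

It remains to bound $\tau$ from below. We have $t(\cL,f)=\E_x\E_{y\in A}\prod_if(y+L_i(x))$. The inner average is a continuous nonnegative function of $x$ which is positive at $0$. Hence $t(\cL,f)>0$ on $\X$, and the minimum is attained by Szegedy's theorem.
\end{proof}

\section{Seeds and markers}

Our minimizers will be small perturbations of a trigonometric polynomial in one variable, the {\it seed}. The seed is almost an indicator function, so it uses almost all the mass allowed by (\ref{basic}). Consequently an admissible function has room for at most one copy of it.

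\begin{lemma}\label{seed}
Let $I\subseteq\T$ have measure $\delta$, suppose that $\hat1_I(1)\geq0$, and let $\epsilon>0$. There are an integer $h\geq8$, numbers $b_k\in\Q(\ii)$ for $|k|\leq h$ with $b_0=1$ and $b_{-k}=\overline{b_k}$, and integers $n_k\geq0$, such that the {\bf marker}
$$z(s):=v(s)^h\,v(-hs)\prod_{k=1}^h|v(ks)|^{2n_k}$$
has the following properties.
\begin{enumerate}
\item[(a)] The seed $\delta\sum_kb_ke(kx)$ has values in $(0,1)$, and its $L^2$ distance from $1_I$ is less than $\epsilon$.
\item[(b)] $b_1>0$ and $b_1b_{h-1}=-2^{120}b_h\neq0$.
\item[(c)] If $v(ks)=b_k$ for $|k|\leq h$, then $z(s)=\ii\zeta$, where $\zeta>0$ is a rational number.
\item[(d)] For every admissible $v$ we have $\sum_{s\neq0}|z(s)|\leq10^{-2}$, and $|z(s)|>10^{-2}\zeta$ holds for at most one pair $\pm s\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_k=\hat1_I(k)/\delta$, so that $\sum_{k\neq0}|c_k|^2=1/\delta-1$. Choose $0<t<\max_{k\neq0}|c_k|$ and $0<\gamma<t/2$ such that $\bigl||c_k|-t\bigr|>2\gamma$ for all $k$. The set $J=\{k:|c_k|>t\}$ is finite and has a nonzero element.

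Take a Fej\'er mean of $1_I$ of high order, move it slightly towards the constant $\delta$, and perturb it so that $b_k\in\Q(\ii)$ and $b_1>0$. Let $h\geq8$ exceed its degree by at least $2$. Let $b_h$ be a tiny positive rational multiple of $-\ii$, and define $b_{h-1}$ by (b). In this way we obtain (a) and (b), together with
$$\|b-c\|_2<\gamma,\qquad W:=\sum_{k\neq0}|b_k|^2\geq1/\delta-1-\gamma^2/2.$$
Put $n_k=N|b_k|^2/W$, where $N$ is large and makes these numbers integers. Then (c) holds.

For $s\neq0$ let $\mu(s)$ be the geometric mean of the ratios $|v(ks)|/|b_k|$ with weights $|b_k|^2/W$, taken over the $k\neq0$ with $b_k\neq0$. Suppose that $\mu(s)\geq1-\delta\gamma^2/4$. The inequality of arithmetic and geometric means gives $\sum_{k\neq0}|b_k||v(ks)|\geq W-\gamma^2/4$. Hence the squared $\ell^2$ distance between $|v|$ and the function $ks\mapsto|b_k|$, extended by zero, is at most
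$$(1/\delta-1)+W-2(W-\gamma^2/4)\leq\gamma^2.$$
It follows that $\{x:|v(x)|>t\}=Js$. In a torsion-free group the set $Js$ determines $s$ up to sign, by looking at its extreme elements. So $\mu(s)<1-\delta\gamma^2/4$ outside one pair. Finally, for $s\neq0$ we have
$$|z(s)|\leq\frac{\mu(s)^N\zeta}{b_1^h|b_h|}\qquad\text{and}\qquad|z(s)|\leq\beta^N|v(s)|^2.$$
These bounds give (d) when $N$ is large.
\end{proof}

\section{Guarded sums and a forcing principle}

Fix a seed and a marker as in lemma \ref{seed}, and put $\lambda=100h$ and $\kappa=h+1$. For $s\in\Gamma$ and $\br=(r_0,r_1,r_2,r_3)\in\Gamma^4$ define
$$r_j^*:=\lambda r_j+2jr_0+\kappa s,\qquad R(s,\br):=\prod_{j=0}^3|v(r_j)v(r_j^*)|^4.$$
We call $r_j$ and $r_j^*$ the eight {\it frequencies} of $\br$, and $R(s,\br)$ its {\it weight}.

\begin{definition}
A {\bf guarded sum} is an expression
$$S(s)=\sum_{\br^1,\dots,\br^m}R(s,\br^1)\cdots R(s,\br^m)\prod_iv(\ell_i),\qquad m\geq0.$$
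The sum runs over the tuples in $(\Gamma^4)^m$ which, together with $s$, satisfy a given finite system of homogeneous linear equations over $\Z$. The $\ell_i$ are finitely many integer linear forms in $s,\br^1,\dots,\br^m$ whose sum vanishes on all solutions.
\end{definition}

Guarded sums are closed under products and conjugation. They satisfy $|S(s)|\leq\delta^{-4m}$ and $S(-s)=\overline{S(s)}$. If $a+b\geq1$, then $\sum_sz(s)^a\overline{z(s)}^{\,b}S(s)$ is the value of a pattern.

The weights serve to make the term $s=0$ harmless. Put
$$G:=\sum_{x\neq0}|v(x)v(\lambda x)|^4.$$
If $\br\neq0$, then $R(0,\br)$ contains the factor $|v(x)v(\lambda x)|^4$, where $x$ is the first nonzero coordinate of $\br$. Thus $\sum_{\br\neq0}R(0,\br)\leq4\delta^{-3}G$, and every guarded sum satisfies
\begin{equation}\label{guard}
S(0)=1+O(G).
\end{equation}
Throughout this section, implied constants may depend on everything except $v$. We also put $U:=\sum_x|v(x)|^{64}$.

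\begin{proposition}\label{forcing}
Let $v_0$ be admissible, with $v_0(ks_0)=b_k$ for $|k|\leq h$. Suppose that for $v_0$ we have $G=0$, and $z(s)=0$ unless $s\in\{0,\pm s_0\}$. Let $S_1,\dots,S_m$ be guarded sums whose values $S_j^0$ at $(v_0,s_0)$ lie in $\Q(\ii)$. Let $V$ be the real part of a rational linear combination of them. Suppose that $U\geq V(s)$ for all admissible $v$ and all $s\neq0$, with equality at $(v_0,s_0)$.

Then there is a pattern $M$ such that $v_0$ minimizes $\tau(M,\cdot)$ among admissible functions, and for every minimizer $v$ there is $s\neq0$ with
$$S_j(s)=S_j^0\quad(1\leq j\leq m)\qquad\text{and}\qquad U=V(s).$$
\end{proposition}

\begin{proof}
For each admissible $v$ choose $s\neq0$ with $|z(s)|$ maximal and $\im z(s)\geq0$. For $v_0$ this is $s_0$. When $z$, $V$ or a guarded sum is written without an argument, it is evaluated at this $s$. Define $\xi$, $E$ and $\mathcal{E}$ by
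$$z=\ii\zeta(1+\xi),\qquad E:=\sum_{x\neq0,\pm s}|z(x)|^4,\qquad\mathcal{E}:=|\xi|^2+E+G.$$
Call a real function $F$ of $v$ {\it controlled} if there are a pattern $M$ and a rational $\alpha>0$ such that
$$F(v)\leq\alpha\log\frac{\tau(M,v)}{\tau(M,v_0)}\qquad\text{for all admissible }v.$$
Sums, positive rational multiples and minorants of controlled functions are controlled. We will use the inequality
\begin{equation}\label{log}
y_0\log(y/y_0)\geq(y-y_0)-2(y-y_0)^2\qquad(y,y_0\geq1/2),
\end{equation}
which follows from $\log(y/y_0)\geq1-y_0/y$.

\medskip

\noindent{\it Step 1: $\mathcal{E}$ is controlled.} The function $G$ is controlled, because $1+G$ is the value of a pattern and $G$ is bounded and nonnegative. Put
$$w=z^2,\qquad Z=\zeta^2,\qquad u=|w|/Z,\qquad D=2|w|^2(|w|+\re w)\geq0.$$
Let $\tau_2,\tau_3,\tau_4$ be the sums over $x\in\Gamma$ of $|z(x)|^4$, $z(x)^2|z(x)|^4$ and $|z(x)|^8$. These are values of patterns. Let $\sigma_j=1+2(-|w|)^j$. At $v_0$ both $\tau_j$ and $\sigma_j$ equal $\tau_j^0=1+2(-Z)^j$. By lemma \ref{seed}(d) we have $|w|,Z\leq10^{-4}$ and
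$$\tau_2=\sigma_2+E,\qquad\tau_3\geq\sigma_3+D-10^{-4}ZE,\qquad\tau_4\geq\sigma_4,$$
and all $\tau_j$ and $\sigma_j$ lie in $[0.9,1.1]$. Put $(c_2,c_3,c_4)=(3,10,6)$ and $\alpha_j=c_j\tau_j^0/(2Z^j)\in\Q$. Since $\alpha_2/2>2\cdot10^{-4}Z\alpha_3$, there is $c>0$ with
$$\sum_j\alpha_j\log(\tau_j/\sigma_j)\geq c(D+E).$$
On the other hand, (\ref{log}) gives
$$\sum_j\alpha_j\log(\sigma_j/\tau_j^0)\geq\psi(u)-\sum_j4c_jZ^j(u^j-1)^2,$$
where
$$\psi(u)=6u^4-10u^3+3u^2+1=(u-1)^2(6u^2+2u+1).$$
For $2\leq j\leq4$ we have
$$Z^j(u^j-1)^2\leq j^2\max(Z,|w|)^j\max(1,u)^2(u-1)^2\leq16\cdot10^{-8}\psi(u).$$
Adding the two estimates shows that $(u-1)^2+D+E$ is controlled. Considering the cases $u\geq1/2$ and $u<1/2$ separately, we get
$$|w+Z|^2=(|w|-Z)^2+2Z(|w|+\re w)=O\bigl((u-1)^2+D\bigr).$$
Finally $|w+Z|=|z-\ii\zeta||z+\ii\zeta|\geq\zeta^2|\xi|$, because $\im z\geq0$. This completes step 1. From now on, errors of size $O(\mathcal{E})$ do not affect whether a function is controlled.

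\medskip

\noindent{\it Step 2: linear terms.} Let $S$ be a guarded sum whose value $S^0$ at $(v_0,s_0)$ lies in $\Q(\ii)$. Let $a+b\geq4$ be such that $10^{-2(a+b)}\sup|S|\leq1/4$. Put $X=2\re(z^a\bar z^bS)$, and let $X_0\in\Q$ be its value at $v_0$. By (\ref{guard}),
$$\sum_xz(x)^a\overline{z(x)}^{\,b}S(x)=1+X+O(\mathcal{E}),$$
and at $v_0$ there is no error. The left side is bounded away from zero by lemma \ref{dual}, and $1+X\geq1/2$. So their logarithms also differ by $O(\mathcal{E})$. By (\ref{log}),
\begin{equation}\label{lin}
(X-X_0)-2(X-X_0)^2\quad\text{is controlled.}
\end{equation}
First take $S=1$ and $(a,b)=(2+j,2)$ with $j=0,1,2,3$. Up to $O(|\xi|^2)$, the quantity $(X-X_0)/(2\zeta^{4+j})$ equals $4\re\xi$, $-\im\xi$, $-6\re\xi$ and $3\im\xi$, respectively. Hence $\re(\alpha\xi)$ is controlled for every $\alpha\in\Q(\ii)$.

Next take a general $S$, let $b=0$, and let $a$ be large. Writing $\Delta=S-S^0$, we have
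$$X-X_0=2\zeta^a\re\bigl(\ii^a\Delta+a\,\ii^aS^0\xi\bigr)+O\bigl(|\xi|^2+|\xi||\Delta|\bigr)$$
and $(X-X_0)^2\leq8\zeta^{2a}|\Delta|^2+O(|\xi|^2)$. Divide (\ref{lin}) by $2\zeta^a$, cancel the term linear in $\xi$, and bound $O(|\xi||\Delta|)$ by $\zeta^a|\Delta|^2+O(|\xi|^2)$. We find that $\re(\ii^a\Delta)-9\zeta^a|\Delta|^2$ is controlled. Since $a$ can be arbitrarily large in each residue class modulo $4$,
\begin{equation}\label{almost}
\re(\alpha\Delta)-\eta|\Delta|^2\quad\text{is controlled for all }\alpha\in\Q(\ii)\text{ and }\eta>0.
\end{equation}

\medskip

\noindent{\it Step 3: squares.} We have $|\Delta|^2=(|S|^2-|S^0|^2)-2\re(\overline{S^0}\Delta)$, and $|S|^2-|S^0|^2=O(|\Delta|)$. Apply (\ref{almost}), with $\eta$ small, to the guarded sums $|S|^2$ and $S$. This shows that $|\Delta|^2$ is controlled. By (\ref{almost}) again, so is $\re(\alpha\Delta)$ for every $\alpha\in\Q(\ii)$.

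\medskip

\noindent{\it Step 4: the sum $U$.} Let $U^0\geq1$ be the common value of $U$ and $V$ at $v_0$. It is rational. Put $V_+=\max(V,1)$, so that $V_+\leq U\leq1/\delta$ and $|V_+-U^0|\leq|V-U^0|$. The sum $U$ is the value of a pattern, and by (\ref{log}),
$$U^0\log\frac U{U^0}=U^0\log\frac U{V_+}+U^0\log\frac{V_+}{U^0}\geq\delta(U-V_+)+(V-U^0)-2(V-U^0)^2.$$
By step 3, both $-(V-U^0)$ and $(V-U^0)^2$ are controlled. Hence so is the nonnegative function
$$U-V_++\sum_j|S_j-S_j^0|^2.$$
Let $M$ be a pattern that controls it. Then $v_0$ minimizes $\tau(M,\cdot)$, and the function vanishes at every minimizer. There $S_j=S_j^0$ for all $j$, so $V=U^0\geq1$ and $U=V_+=V$.
\end{proof}

\section{Writing a group into a Fourier transform}\label{write}

\begin{definition}
A {\bf specification} is a pair of computably enumerable sets $P\subseteq\N^3$ and $Q\subseteq\N$. A sequence $(g_n)_{n\in\N}$ in an abelian group {\bf satisfies} it if
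\begin{itemize}
\item $g_1\neq0$, and for every $n\in\N$ exactly one of $g_{2n},g_{2n+1}$ is zero;
\item $g_a+g_b=g_c$ for all $(a,b,c)\in P$;
\item $g_a\neq0$ for all $a\in Q$.
\end{itemize}
The specification is {\bf complete} for $(g_n)$ if the sequence lists every element of the group, $P$ contains all triples with $g_a+g_b=g_c$, and $Q$ contains all $a$ with $g_a\neq0$.
\end{definition}

All our examples come from the next proposition. Its proof occupies this section and the following one.

\begin{proposition}\label{real}
Let $\Gamma_0$ be a torsion-free abelian group generated by a sequence $(g_n)$ that satisfies a specification. Suppose that there is a homomorphism $\pi:\Gamma_0\to\Q$ with $\pi(g_1)=1$ and $|\pi(g_n)|\leq n$ for all $n$. Let $I$ and $\epsilon$ be as in lemma \ref{seed}. Then there is a translation invariant configuration of complexity $1$ with the following properties at density $\delta$.
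\begin{enumerate}
\item[(a)] It has a minimizer $f_0$ with $\Gamma(f_0)=\Gamma_0$ and $\|f_0-1_I\circ g_1\|_2<2\epsilon$. Here $g_1$ is viewed as a homomorphism $\hat\Gamma_0\to\T$.
\item[(b)] For every minimizer $f$, the group $\Gamma(f)$ is generated by a sequence satisfying the specification.
\item[(c)] If the specification is complete for $(g_n)$, then the minimizer $f_0$ is unique.
\end{enumerate}
\end{proposition}

Take the seed and the marker from lemma \ref{seed}. Put $s_0=g_1$, and let $\Lambda$ be an integer that is large in terms of $\lambda$. For $\br=(r_0,\dots,r_3)$ we use the abbreviation
$$y_j(\br):=r_j-(2j+1)r_0\qquad(j=1,2,3).$$
For $n\in\N$ define $\br_n=(r_{n,0},\dots,r_{n,3})\in\Gamma_0^4$ by
\begin{equation}\label{records}
r_{n,0}=\Lambda^ns_0,\quad y_1(\br_n)=ns_0,\quad y_2(\br_n)=n^2s_0,\quad
y_3(\br_n)=\begin{cases}g_{n/2}&n\text{ even,}\\0&n\text{ odd.}\end{cases}
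\end{equation}
Let $\Sigma$ consist of the {\it seed frequencies} $ks_0$ with $|k|\leq h$, together with all $\pm r_{n,j}$ and $\pm r^*_{n,j}$, where the stars are taken with respect to $s_0$.

\begin{lemma}\label{generic}
If $\Lambda$ is large enough, then the elements just listed are distinct and the following hold.
\begin{enumerate}
\item[(a)] If $x,hx\in\Sigma$ then $x\in\{0,\pm s_0\}$.
\item[(b)] If $x,\lambda x\in\Sigma$ then $x=0$.
\item[(c)] If all eight frequencies of $\br$, taken with respect to $s_0$, lie in $\Sigma$, then $\br=\br_n$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\in\N$ and let $c$ be an integer with $0<|c|\leq\lambda^3$. Say that $x$ has {\it level} $n$ and {\it slope} $c$ if $|\pi(x)-c\Lambda^n|<\Lambda^n/2$. Say that $x$ has level $0$ if $|\pi(x)|\leq\lambda^3$. For large $\Lambda$ these cases are mutually exclusive. In every computation below the error at level $n$ is $O_\lambda(n^2+\Lambda^{n-1})$, which is less than $\Lambda^n/2$ for all $n$ if $\Lambda$ is large.

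The elements of $\Sigma$ of level $0$ are the seed frequencies. At each level $n\geq1$ our list has exactly one element of each slope in
$$C=\pm\{1,\,3,\,5,\,7,\,\lambda,\,3\lambda+2,\,5\lambda+4,\,7\lambda+6\}.$$
This proves distinctness. If $c\in C$, then $8\leq|hc|<\lambda$ or $|hc|\geq8\lambda$, so $hc\notin C$. Thus in (a) both $x$ and $hx$ are seed frequencies, and (a) follows.

Now suppose that $x$ and $x'=\lambda x+q$ lie in $\Sigma$, where $q$ has a level. If the level $m$ of $x$ is larger than that of $q$, then $x'$ has level $m$ and its slope is $\lambda$ times that of $x$. This forces $x=\pm r_{m,0}$, $x'=\pm r_{m,0}^*$ and $q=\pm\kappa s_0$, with the same sign throughout. If $x$ is a seed frequency and $q\in\{0,\kappa s_0\}$, then $x'$ has level $0$, and $|\pi(x')|>h$ unless $x=q=0$. Taking $q=0$ gives (b). Taking $q=\kappa s_0$ shows that in (c) we have $r_0=r_{n,0}$ for some $n$.

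Finally take $x=r_j$ and $q=2j\Lambda^ns_0+\kappa s_0$ with $1\leq j\leq3$. We have just seen that the level of $x$ cannot exceed $n$. If it were less than $n$, then $x'$ would have slope $2j\notin C$. So $x$ has level $n$, and its slope $c$ satisfies $\lambda c+2j\in C$. Reduction modulo $\lambda$ gives $c=2j+1$, that is, $r_j=r_{n,j}$.
\end{proof}

Let $\omega>0$ be a small rational number. Define $v_0$ to be zero outside $\Sigma$, and put
$$v_0(ks_0)=b_k\quad(|k|\leq h),\qquad v_0(\pm r_{n,j})=v_0(\pm r_{n,j}^*)=\omega2^{-n}.$$
The function $f_0$ with $\hat f_0=\delta v_0$ differs from the seed composed with $g_1$ by at most $16\omega$. For small $\omega$ it therefore lies in $\X$ and satisfies $\|f_0-1_I\circ g_1\|_2<2\epsilon$. By (\ref{records}) we have $\Gamma(f_0)=\Gamma_0$. By lemma \ref{generic}, $v_0$ satisfies the assumptions on $G$ and $z$ in proposition \ref{forcing}. Moreover $R(s_0,\br)$ vanishes unless $\br=\br_n$ for some $n$, and
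$$R(s_0,\br_n)=\omega^{32}\theta^n,\qquad\theta:=2^{-32}.$$

\section{Reading the group from a minimizer}\label{read}

We complete the proof of proposition \ref{real}. Below we define $V$ and list finitely many guarded sums, each with a value in $\Q(\ii)$ at $(v_0,s_0)$. Proposition \ref{forcing} and lemma \ref{dual} then give a configuration with minimizer $f_0$, which proves (a).

Let $f$ be any minimizer, put $v=\hat f/\delta:\Gamma\to\mathbb{C}$, and let $s$ be the element given by proposition \ref{forcing}. Then $U=V(s)$, and each listed sum has the same value at $(v,s)$ as at $(v_0,s_0)$. We introduce the sums at the point where we use them. The list does not depend on $v$.

\medskip

\noindent{\it The seed.} We list $v(ks)v(-s)^k$ for $1\leq k\leq h$. The case $k=1$ gives $v(s)=b_1e(\vartheta)$ for some $\vartheta\in\T$. The other cases give
\begin{equation}\label{seedphase}
v(ks)=b_ke(k\vartheta)\qquad(|k|\leq h).
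\end{equation}

\medskip

\noindent{\it The support.} Call $\br\in\Gamma^4$ a {\it record} if $R(s,\br)>0$. Let $N(x,\br)$ be the number of times $x$ occurs among the sixteen elements $\pm r_j,\pm r_j^*$. For any admissible $v$ and any $s\neq0$ put
$$q(x)=\sum_{|k|\leq h}1_{x=ks}|v(x)|^{32}+\sum_\br N(x,\br)R(s,\br),\qquad V=\sum_x\bigl(2|v(x)|^{32}q(x)-q(x)^2\bigr).$$
Then $U-V=\sum_x(|v(x)|^{32}-q(x))^2\geq0$, with equality at $(v_0,s_0)$. Expanding $V$ gives an integer combination of guarded sums, all of which we list. At $(v_0,s_0)$ each of them is zero, or of the form $|b_k|^{64}$, or equal to $\sum_n\omega^{64}\theta^{2n}$. So these values are rational.

For our minimizer, $U=V$ means that $|v(x)|^{32}=q(x)$ for all $x$. Hence every element of the support of $v$ is either $ks$ with $|k|\leq h$ or, up to sign, a frequency of a record. If $\br$ is a record, then each of its eight frequencies $x$ satisfies $|v(x)|^{32}=q(x)\geq R(s,\br)$. The product of the eight left sides is $R(s,\br)^8$, so all eight inequalities are equalities. Thus $|v|$ is constant on the frequencies of a record, and different records have no frequency in common.

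\medskip

\noindent{\it Numbering the records.} Let $m(x)$ be the sum of $R(s,\br)$ over all $\br$ with $r_0=x$. We list $m(\Lambda s)$, $\sum_xm(x)$, and the three guarded sums obtained by expanding
$$\sum_xm(x)\bigl(m(\Lambda x)-\theta m(x)\bigr)^2.$$
Their values at $(v_0,s_0)$ are rational, and the displayed sum vanishes there. So it vanishes for $v$, and by induction $m(\Lambda^ns)=\omega^{32}\theta^n$. The value of $\sum_xm(x)$ shows that $m$ is zero elsewhere. Hence for each $n\in\N$ there is exactly one record with $r_0=\Lambda^ns$, and there are no other records. We call $n$ its {\it index}. On its frequencies $|v|=\omega2^{-n}$.

\medskip

\noindent{\it Tests.} For $x$ in the support of $v$, write $v(x)=|v(x)|e(\vartheta_x)$ and put $\tilde x=(x,\vartheta_x)\in\Gamma\times\T$. Consider a linear relation $\sum_ic_ix_i=0$, where each $x_i$ stands for $s$ or for a frequency of a record. Its {\it monomial} is $\prod_iv(\operatorname{sgn}(c_i)x_i)^{|c_i|}$. The {\it lifted relation} $\sum_ic_i\tilde x_i=0$ holds if and only if the relation holds and its monomial is positive. We write $\tilde y_j=\tilde r_j-(2j+1)\tilde r_0$.

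A {\it test} consists of one or two record variables, a premise and a conclusion. Its guarded sum runs over the tuples satisfying both. The summand is the product of the weights and the monomial of the conclusion. Suppose that the premise is known to select the same tuples of indices for $v$ as for $v_0$, and that for $v_0$ these tuples all satisfy the conclusion. For $v_0$ every term is positive. For $v$ each term is either missing or has the same absolute value. So equality of the two sums implies that the lifted conclusion holds whenever the premise does.

We list the sums of the following tests, one for each conclusion, and use them in this order. Primes refer to a second record.
$$\begin{array}{l|l}
\text{premise}&\text{conclusions}\\ \hline
\text{none}&r_j^*=\lambda r_j+2jr_0+\kappa s\quad(0\leq j\leq3)\\
r_0=\Lambda s&r_0=\Lambda s,\quad y_1=s,\quad y_2=s\\
r_0'=\Lambda r_0&r_0'=\Lambda r_0,\quad y_1'=y_1+s,\quad y_2'=y_2+2y_1+s\\
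y_1=2y_1'-s&y_3=0\\
y_1=2s&y_3=s
\end{array}$$
At $(v_0,s_0)$ each sum is a single rational term or a geometric series with rational terms. We conclude that the record of index $n$ satisfies
\begin{equation}\label{lifted}
\tilde r_0=\Lambda^n\tilde s,\qquad\tilde y_1=n\tilde s,\qquad\tilde y_2=n^2\tilde s,\qquad\widetilde{r_j^*}=\lambda\tilde r_j+2j\tilde r_0+\kappa\tilde s,
\end{equation}
and that $\tilde y_3=0$ if $n$ is odd. Let $\gamma_n\in\Gamma\times\T$ be the value of $\tilde y_3$ on the record of index $2n$, and let $g_n'\in\Gamma$ be its first coordinate. Then $\gamma_1=\tilde s$, and the $g_n'$ generate $\Gamma(f)$. We now show that $(g_n')$ satisfies the specification.

\medskip

\noindent{\it Enumerable conditions on indices.} By (\ref{lifted}), an equation that is linear in $1$, the indices of some records and the squares of these indices can be imposed in a guarded sum. It suffices to replace $1,n,n^2$ by $s,y_1,y_2$.

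The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} says that every computably enumerable subset of $\N^l$ is a projection of the set of positive integer solutions of a polynomial equation. Write the equation with positive coefficients on both sides, and introduce variables for all partial sums and products. Replace each $c=ab$ by $d=a+b$ and $2c=d^2-a^2-b^2$. We obtain a system of the kind just described. Thus, using auxiliary records, a guarded sum can require a tuple of indices to belong to any given computably enumerable set. The full tuples of indices that solve the system are the same for $v$ and for $v_0$.

\medskip

\noindent{\it The set $Q$.} Require the index of a record $\br$ to lie in $2Q$, and add the equation $y_3(\br)=0$. We list the corresponding sum of products of weights. It is zero for $v_0$, and hence for $v$. Therefore $g_a'\neq0$ for $a\in Q$.

\medskip

\noindent{\it The pairs.} A {\it selector} is a pair of records $\bp,\bp'$ whose indices add up to $3$. The indices are $1+\nu$ and $2-\nu$ with $\nu\in\{0,1\}$, and $y_1(\bp)-s=\nu s$. The product of the two weights does not depend on $\nu$.

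Sum over a selector, a record of arbitrary index $n$, and records $\br,\br'$ of indices $4n+2\nu$ and $4n+2-2\nu$, subject to $y_3(\br)=0$. The product of the five weights is $\omega^{160}\theta^{9n+5}$. So the sum is $\sum_n\omega^{160}\theta^{9n+5}Z_n$, where $Z_n$ is the number of zeros among $g_{2n}',g_{2n+1}'$. We list this sum, and also the one with the extra equation $y_3(\br')=0$. For $v_0$ the first is rational and the second is zero. The second gives $Z_n\leq1$ for all $n$, and then the first gives $Z_n=1$.

\medskip

\noindent{\it The set $P$.} An ordinary test could have an irrational value here. Instead we cancel each term against a reference term taken from the records of odd index.

Require three indices to form a triple $(2a,2b,2c)$ with $(a,b,c)\in P$. Sum in addition over a selector and over records $\br,\br',\br''$ of indices $2a+\nu$, $2b+\nu$, $2c+\nu$, subject to the relation
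$$y_3(\br)+y_3(\br')-y_3(\br'')=0.$$
The summand is the product of all the weights, the monomial of this relation, and the factor $v(x)v(hs-x)v(-hs)$ with $x=y_1(\bp)-s$. We list this sum.

By (\ref{seedphase}) and lemma \ref{seed}(b), the last factor is $|b_h|^2$ if $\nu=0$ and $-2^{120}|b_h|^2$ if $\nu=1$. The monomial has $24$ factors. Passing from $\nu=0$ to $\nu=1$ multiplies its absolute value by $2^{-24}$, and multiplies the product of the weights by $\theta^3=2^{-96}$.

Now fix $(a,b,c)$ and the auxiliary records. The term with $\nu=1$ is present and negative, because $\tilde y_3=0$ on records of odd index. The term with $\nu=0$ is either missing or has the same absolute value. So the two terms together have real part at most $0$, with equality if and only if $\gamma_a+\gamma_b=\gamma_c$. For $v_0$ they always cancel, so the whole sum is zero. Hence it is zero for $v$, and
\begin{equation}\label{add}
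\gamma_a+\gamma_b=\gamma_c\qquad\text{for all }(a,b,c)\in P.
\end{equation}
This completes the list and proves (b).

\medskip

\noindent{\it Uniqueness.} Suppose that the specification is complete for $(g_n)$. If $g_b=0$, then $(b,b,b)\in P$, so $\gamma_b=0$. If $g_a=g_c$, then $(a,b,c)\in P$ for such a $b$, so $\gamma_a=\gamma_c$. By (\ref{add}), the rule $g_n\mapsto\gamma_n$ therefore defines a homomorphism $(\phi,\chi):\Gamma_0\to\Gamma\times\T$. The map $\phi$ is injective because $g_a'\neq0$ for $a\in Q$, and its image is $\Gamma(f)$. Comparing (\ref{records}) with (\ref{seedphase}) and (\ref{lifted}), and using the description of the support of $v$, we obtain
$$v(\phi(x))=v_0(x)\,e(\chi(x))\qquad(x\in\Gamma_0).$$
Thus $f$ is isomorphic to a translate of $f_0$. This proves (c) and finishes the proof of proposition \ref{real}.\qed

\section{Computability of unique minimizers}\label{converse}

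\begin{proposition}\label{comp}
Let $\delta$ be rational and let $\cL$ have complexity $1$. If $f_0$ is a unique minimizer of $\cL$ at density $\delta$, then $\Gamma(f_0)$ is computable.
\end{proposition}

\begin{proof}
Let $F$ be the free abelian group on $e_1,e_2,\dots$, and let $\Omega$ be the compact space of pairs $(N,v)$ with $N\subseteq F$ and $v:F\to[-1,1]+\ii[-1,1]$. A subset of $\Omega$ is {\it effectively open} if it is the union of a computably enumerable family of basic open sets with rational data. Its complement is then {\it effectively closed}. If an effectively closed set is contained in an effectively open set, then this can be verified in finite time by searching for a finite cover of $\Omega$.

Call $(N,v)$ a {\it code} if the following hold.
\begin{itemize}
\item $N$ is a subgroup, $F/N$ is torsion-free, $v$ is constant on cosets of $N$, and $v(0)=1$.
\item Both $\delta v$ and $1_N-\delta v$ are positive definite.
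\item $|v(x)|^2\leq1/(\delta m)$ whenever $x\notin\{e_1,\dots,e_m\}+N$.
\end{itemize}
The codes form an effectively closed set. By Bochner's theorem, $\delta v$ is the Fourier transform of a measure on the dual of $F/N$ that lies between $0$ and Haar measure. So a code defines a function $f\in\X$. Conversely, up to isomorphism every $f\in\X$ has a code. To get one, map $e_1,e_2,\dots$ to the support of $\hat f$ in order of decreasing $|\hat f|$, padding with zeros if necessary.

We claim that $t(\cL,f)$ can be computed from a code to any precision. Given $m$, let $B_l$ be the image in $F/N$ of $\{\sum_{i\leq m}c_ie_i:0\leq c_i<l\}$. Since $|B_l|\leq l^m$, a search finds $l$ with $|B_{l+1}|\leq(1+1/m)|B_l|$. The kernel $K=|B_l|^{-1}|\sum_{\chi\in B_l}\chi|^2$ is a probability density with $0\leq\hat K\leq1$, and $\hat K(e_i)\geq1-1/m$ for $i\leq m$. Thus $\|\hat f-\widehat{f*K}\|_\infty\leq m^{-1/2}$. By (\ref{compl}), $t(\cL,f)$ differs from $t(\cL,f*K)$ by at most $kCm^{-c/2}$, and the latter density is an explicit finite sum. This proves the claim.

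The same approximation shows that $\rho(\delta,\cL)$ is the infimum of $t(\cL,\cdot)$ over trigonometric polynomials on finite dimensional tori with coefficients in $\Q(\ii)$, mean $\delta$ and values in $(0,1)$. These polynomials can be enumerated. A code fails to define a minimizer exactly when one of them does strictly better. Hence the codes of minimizers form an effectively closed set.

A {\it description of depth $l$} consists of rationals $t_1>\dots>t_l>0$ with $t_i<1/i$, integers $n_1\leq\dots\leq n_l$, and a set $D\subseteq\{-l,\dots,l\}^{n_l}$. It is {\it true} of a code if $|v|$ takes none of the values $t_i$ and there is a list $x_1,\dots,x_{n_l}$ of distinct elements of $F/N$, called a {\it witness}, with two properties:
\begin{itemize}
\item $\{x:|v(x)|>t_i\}=\{x_1,\dots,x_{n_i}\}$ for each $i\leq l$;
\item $D$ is the set of those $c\in\{-l,\dots,l\}^{n_l}$ with $\sum_ic_ix_i=0$.
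\end{itemize}
To verify this it suffices to inspect $e_1,\dots,e_m$, where $1/(\delta m)<t_l^2$. So truth is an effectively open condition on codes. By uniqueness, a description is true of all minimizers or of none. Therefore the descriptions that are true of $f_0$ can be enumerated.

Every true description extends to a true description of the next depth: choose a new threshold that is not a value of $|v|$, and extend a witness. So we can compute an infinite chain of true descriptions, each extending the previous one. Each has finitely many witnesses in $\Gamma(f_0)$, and witnesses restrict to witnesses. By K\"onig's lemma there is an ordering of the support of $\hat f_0$ whose initial segments witness the whole chain. The chain decides every linear relation among these generators of $\Gamma(f_0)$.
\end{proof}

\section{Proofs of theorems \ref{main}, \ref{dense} and \ref{noncomp}}

We need one result from computable algebra, due to Dobritsa \cite{Dob} and Nurtazin (see \cite[Theorem 1.6]{HMM}). It says that every computable torsion-free abelian group has a computable presentation in which some maximal linearly independent set is computable. For finite rank this is trivial.

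\begin{proof}[Proof of theorem \ref{main}]
Clearly (ii) implies (i), and (i) implies (iii) by proposition \ref{comp}. Assume (iii). If $A$ is trivial, use the pattern $\sum_x|v(x)|^4$, whose only minimizer is the constant function.

Otherwise take a presentation of $\Gamma_0=\hat A$ with a computable maximal independent set. Let $g_1$ be an element of this set, and let $\pi:\Gamma_0\to\Q$ be the corresponding coordinate, which can be computed by search. For $n\in\N$ put $g_{2n+1}=0$. Let $g_2,g_4,\dots$ be a computable list of all nonzero elements, in which we insert copies of $g_1$ wherever this is needed to keep $|\pi(g_n)|\leq n$. The sets $P=\{(a,b,c):g_a+g_b=g_c\}$ and $Q=\{a:g_a\neq0\}$ are decidable and form a complete specification. Proposition \ref{real} gives (ii). This implication does not use that $\delta$ is rational.
\end{proof}

\begin{proof}[Proof of theorem \ref{dense}]
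For functions on the same group we have $d(f,f')\leq\|\hat f-\hat{f'}\|_\infty$. We first show that $g$ can be approximated in $d$ by indicator functions of sets $I\subseteq\T$ of measure $\delta$.

After convolving with a suitable kernel, we may assume that $g$ is a trigonometric polynomial on some $\T^m$. Compose it with a homomorphism $\T\to\T^m$ whose dual is injective on a large ball in $\Z^m$. The result lies in $\X$ and is close to $g$ in $d$. So we may assume that $g$ is defined on $\T$. Averaging over short arcs, we may further assume that it is constant on each of $M$ equal arcs, with $M$ large.

Put each arc into $I$ independently, with probability equal to the value of $g$ on it. Let $\alpha_k$ be the absolute value of the $k$-th Fourier coefficient of one arc. Then $\alpha_k\leq1/M$ and $\sum_k\alpha_k^2=1/M$, so
$$\E\sum_k|\hat1_I(k)-\hat g(k)|^4\leq\sum_k3M^2\alpha_k^4\leq3/M.$$
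Hence some $I$ is close to $g$, and a small change gives it measure exactly $\delta$.

Translate $I$ so that $\hat1_I(1)\geq0$, and apply proposition \ref{real} with the complete specification from the previous proof. We get a unique minimizer that lives on $A$ and is as close as we like in $L^2$ to $1_I\circ g_1$, which is isomorphic to $1_I$. Since $g_1:A\to\T$ is onto and translates of minimizers are minimizers, the translation of $I$ can be undone.
\end{proof}

The last proof uses inseparable sets in the way familiar from nonrecursive tilings \cite{Hanf}.

\begin{proof}[Proof of theorem \ref{noncomp}]
Let $K_0,K_1\subseteq\N$ be disjoint computably enumerable sets that are not separated by any decidable set. Let $p_1<q_1<p_2<q_2<\cdots$ be the sequence of all primes. Put $u_m=1/p_m$ if $m\in K_0$, and $u_m=1/q_m$ otherwise. Let $g_1=1$, and let the pairs $(g_{2n},g_{2n+1})$ run through the blocks
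$$(u_m,0),\ (2u_m,0),\ \dots,\ (q_mu_m,0),\ (p_mu_m-1,\,q_mu_m-1)\qquad(m=1,2,\dots).$$
Exactly one entry of each pair is zero, and $|g_n|\leq2$ by Bertrand's postulate. Let $\Gamma_0\subseteq\Q$ be the group generated by this sequence, and let $\pi$ be the inclusion.

Let $P$ consist of the triples of positions that express the following identities: $0+0=0$ for each displayed zero, $ju_m+u_m=(j+1)u_m$ for $1\leq j<q_m$, and $(ju_m-1)+g_1=ju_m$ for $j\in\{p_m,q_m\}$. Let $Q$ contain the position of $q_mu_m-1$ for each $m\in K_0$, and the position of $p_mu_m-1$ for each $m\in K_1$. This is a specification, and $(g_n)$ satisfies it.

Apply proposition \ref{real}, with any permitted $I$ and $\epsilon$, and let $f$ be a minimizer. By part (b), $\Gamma(f)$ is isomorphic to a subgroup of $\Q$ generated by elements $u_m'\in\{1/p_m,1/q_m\}$, where $u_m'=1/p_m$ for $m\in K_0$ and $u_m'=1/q_m$ for $m\in K_1$. In this group exactly one of the equations $p_mx=1$ and $q_mx=1$ is solvable. If the group were computable, a search would tell us which one. This would give a decidable set separating $K_0$ from $K_1$.
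\end{proof}

\section{Comparison with entropy problems and concluding remarks}

In large deviation problems, for graphs as well as for sets, one minimizes a density plus an entropy term. Let $H(x)=x\log x+(1-x)\log(1-x)$. An arbitrarily small term of this kind rules out the infinite dimensional groups of theorem \ref{main}.

\begin{proposition}
Let the forms of $\cL$ be nonzero and pairwise linearly independent, let $A$ be connected, and let $\eta>0$. Suppose that $f$ minimizes $t(\cL,f)+\eta\,\E H(f)$ among the functions $A\to[0,1]$ of mean $\delta$. Then $f$ lives on a finite dimensional group.
\end{proposition}

\begin{proof}
Write $\hat A$ as an increasing union of subgroups $\Gamma_n$ of finite rank with $\hat A/\Gamma_n$ torsion-free. Let $f_n$ be the conditional expectation of $f$ whose Fourier transform is $\hat f1_{\Gamma_n}$, and put $u_n=f-f_n$. Suppose that no $u_n$ is zero.

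Since $H(x)-2x^2$ is convex, $\E H(f_n)\leq\E H(f)-2\|u_n\|_2^2$. Compare $f$ with $f-\epsilon u_n$, use the convexity of $H$, and let $\epsilon\to0$. We get
$$2\eta\|u_n\|_2^2\leq-\sum_it(\cL,f,\dots,u_n,\dots,f),$$
with $u_n$ in position $i$. If every $f$ in the $i$-th term is replaced by $f_n$, the term vanishes. Indeed, in its Fourier expansion a nonzero multiple of the $i$-th frequency lies in $\Gamma_n$, and so the frequency itself does.

By telescoping, the right side is therefore a sum of boundedly many terms with $u_n$ in two positions $i\neq j$, and $f$ or $f_n$ in the others. The pair $(L_i,L_j)$ is uniformly distributed on $A^2$. So up to sign each term is $\langle u_n\otimes u_n,K_n\rangle$, where $K_n$ converges in $L^2(A^2)$. The unit vectors $u_n\otimes u_n/\|u_n\|_2^2$ tend weakly to zero. Hence the right side is $o(\|u_n\|_2^2)$, a contradiction.
\end{proof}

This proposition applies to $3$-term progressions, but it says nothing about $\eta=0$. Whether $\rho(\delta,\{a,a+b,a+2b\})$ is always attained on a finite dimensional group, or even on the circle, remains open. Theorems \ref{main} and \ref{noncomp} show that a positive answer would have to use more than translation invariance and complexity $1$. Our configurations are disjoint unions of many systems of equations, and it would be interesting to know which groups can be forced by a single equation.

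\end{document}
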